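\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Splitting fields and resolvent degree for groups of type $E_8$
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected linear algebraic group in positive
characteristic has resolvent degree at most $4$, improving Reichstein's
bound of $5$. In characteristic $2$ we prove that every group of type
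$E_8$ is split by a tower of field extensions of degree at most $9$.
The method is to find lines on varieties cut out by a quadratic form
and its Frobenius twists. These are partial results on a conjecture of
Reichstein and a question of Tits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec-intro}

\noindent
Throughout, linear algebraic groups are smooth and $k$ denotes an
algebraically closed field. Tits asked whether every group of type
$E_8$ is split by a solvable extension of its ground field, see
\cite{Tits} and the discussion in \cite{Reichstein}. Reichstein related
this question to Hilbert's thirteenth problem. The \emph{resolvent
degree} $\rd_k(G)$ of an algebraic group $G$ over $k$ is the least $d$
such that every $G$-torsor over every field containing $k$ can be split
by successively adjoining values of algebraic functions of $d$
variables, see Definition \ref{defn-level}. He proved that
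$\rd_k(G)\leq 5$ if $G$ is connected, and that $\rd_k(G)\leq 1$ if in
addition $G$ has no simple factor of type $E_8$
\cite[Theorem 1.1]{Reichstein}. He conjectured that the second bound
holds for $E_8$ as well.

\mni
Where does the number $5$ come from? To split a group it is enough to
split one maximal torus, and for a general torus this means trivializing
a Galois extension whose group is the Weyl group $W$. The invariants of
degrees $2$ and $8$ of $W$ cut out a fivefold in $\PP^7$. There are
therefore two ways to try to do better: find another invariant which can
be made to vanish, or choose the torus more carefully. We do the first
in every positive characteristic.

\begin{thm}
\label{thm-A}
See Theorem \ref{thm-main} and Corollary \ref{cor-connected}.
Assume $k$ has characteristic $p>0$. Then $\rd_k(G)\leq 4$ for every
connected linear algebraic group $G$ over $k$.
\end{thm}

\noindent
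We do the second in characteristic $2$.

\begin{thm}
\label{thm-B}
See Theorem \ref{thm-main2}.
Let $G$ be a simple group of type $E_8$ over a field $K$ of
characteristic $2$. There is a tower $K=K_0\subset\dots\subset K_m$
with $[K_i:K_{i-1}]\leq 9$ for all $i$ such that $G$ is split over $K_m$.
\end{thm}

\noindent
Inseparable steps are allowed. Such a tower cannot split a torus with
Galois group $W$, because the nonabelian composition factor of $W$ has
order greater than $9!$. So the group is strictly easier to split than
its general maximal torus.

\mni
These theorems fall short of settling Reichstein's conjecture or Tits's
question, even in characteristic $2$, and they give no improvement in
characteristic $0$. To our knowledge, Theorem \ref{thm-A} is the first
improvement of the bound $5$ in any characteristic.

\mni
Here is an outline of the proofs. The Lie algebra $\mathfrak g$ of a
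group of type $E_8$ has an invariant quadratic form $Q$, with polar form
$B$. In characteristic $p$ it has the further invariants
$B(x,x^{[p^i]})$, of degree $p^i+1$. On the Lie algebra of a torus these
come from sesquilinear forms, and so it is easy to find their zeros
however large $p$ may be. We make $Q$ and the first two of them vanish.
This replaces the fivefold by a fourfold and gives Theorem \ref{thm-A}.

\mni
If the third one vanishes too, then $x$ determines a totally singular
subspace of the cocharacter lattice modulo $p$. The Galois group of the
torus must preserve this subspace. For $p=2$ the four equations have
degrees $2$, $3$, $5$ and $9$. Using all $248$ variables in
$\mathfrak g$ we find a line on which the first three vanish, and then
we solve the last one on this line. This gives Theorem \ref{thm-B}.

\mni
Several ingredients are borrowed. Edens and Reichstein \cite{ER} used
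the Frobenius twisted invariants of finite classical groups to lower
resolvent degrees of finite groups in positive characteristic. Together
with \cite{Reichstein} this is the closest earlier work. For $p=2$,
Lemma \ref{lem-Quillen} is a case of a theorem of Quillen
\cite[Section 2]{Quillen}. The method of Section \ref{sec-lines} is
Sylvester's obliteration \cite{Sylvester}, see also \cite{Brauer}.

\section{Closed fields}
\label{sec-closed}

\noindent
It is convenient to adjoin all permitted irrationalities at the outset.
We write $\ol K$ for an algebraic closure of a field $K$ and $\Gamma$
for its absolute Galois group. All actions of $\Gamma$ are continuous.

\begin{defn}
\label{defn-level}
Compare \cite{Reichstein}. Let $K$ be a field containing $k$.

\mni
\textbf{1.} A finite extension of $K$ has \emph{level at most $d$} if it
is contained in a finite tower whose steps have the form $L(\theta)/L$,
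where the coefficients of the minimal polynomial of $\theta$ over $L$
generate a field of transcendence degree at most $d$ over $k$.

\mni
\textbf{2.} For an algebraic group $G$ over $k$, the integer $\rd_k(G)$
is the least $d$ such that every $G$-torsor over every such $K$ is
trivial over some extension of level at most $d$.

\mni
\textbf{3.} The field $K$ is \emph{closed at level $d$} if it contains
the algebraic closure of each subfield $K_0\supset k$ of transcendence
degree at most $d$ over $k$.
\end{defn}

\noindent
Suppose $\theta$ is algebraic over such a subfield $K_0$. Then so are
the coefficients of its minimal polynomial over $K$. Adjoining all these
$\theta$ and repeating countably often, we obtain a field closed at
level $d$ which is a filtered union of extensions of level at most $d$.
Conversely, a field closed at level $d$ has no nontrivial extension of
level at most $d$. Hence $\rd_k(G)\leq d$ if and only if $H^1(K,G)$ is
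trivial for all $K$ closed at level $d$.

\begin{hyp}
\label{hyp-level}
The field $k$ has characteristic $p>0$, and $K\supset k$ is closed at
level $4$.
\end{hyp}

\noindent
In this situation $K$ contains all roots of all of its elements. In
particular it is perfect. It has no quadratic extensions. It also has no
Artin--Schreier extensions, so every homomorphism from $\Gamma$ to a
finite $p$-group is trivial.

\begin{lem}
\label{lem-small}
In Situation \ref{hyp-level}, let $q$ be a power of $p$ and let $N$ be a
finite dimensional representation of $\Gamma$ over $\FF_q$. Set
$V=(N\otimes_{\FF_q}\ol K)^\Gamma$.

\mni
\textbf{1.} Let $x\in V$ be nonzero. If $[x]$ lies on a subvariety of
$\PP(N\otimes k)$ of dimension at most $4$, then $x\in N^\Gamma\otimes K$.

\mni
\textbf{2.} If $\dim N\leq 5$, then $\Gamma$ acts trivially on $N$.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_n\in\ol K$ be the coordinates of $x$ in a basis of
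$N$, numbered so that $x_1\neq 0$. As $x$ is invariant, $\Gamma$
transforms these coordinates by matrices over $\FF_q$. Thus $\Gamma$
preserves $K_1=k(x_2/x_1,\ldots,x_n/x_1)$ and acts on it through a finite
group. The field $K_1$ has transcendence degree at most $4$ and is
algebraic over $K_1^\Gamma\subset K$. Therefore $K_1\subset K$, i.e.,
$x/x_1\in N\otimes K$.

\mni
For $\sigma\in\Gamma$ the vector $x/x_1$ is an eigenvector of the
automorphism of $N$ given by $\sigma$, with eigenvalue
$x_1/\sigma(x_1)$. If $r$ is the order of the image of $\Gamma$ in
$\mathrm{GL}(N)$, it follows that $x_1^r\in K$. Hence $x_1\in K$, and
$x$ is an invariant element of $N\otimes K$. This proves 1.

\mni
In case 2 the first part applies to every nonzero $x\in V$. Since
$\dim_KV=\dim N$ by Galois descent, we get $N^\Gamma=N$.
\end{proof}

\begin{hyp}
\label{hyp-nine}
The field $K$ has characteristic $2$ and has no nontrivial extension of
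degree at most $9$.
\end{hyp}

\noindent
In this situation $K$ is perfect, and every binary form of degree between
$1$ and $9$ has a nontrivial zero. Every homomorphism from $\Gamma$ to
$S_9$, or to a finite $2$-group, is trivial. Every field of
characteristic $2$ has an extension satisfying Hypothesis \ref{hyp-nine}
which is a filtered union of towers as in Theorem \ref{thm-B}. Namely,
take the union of all these towers in an algebraic closure.

\section{Frobenius twists of a quadratic form}
\label{sec-twists}

\begin{notat}
\label{notat-M}
Let $M$ be an $8$-dimensional vector space over $\FF_p$ with a
nondegenerate split quadratic form $Q$. Let
$B(x,y)=Q(x+y)-Q(x)-Q(y)$. For a field $K$ of characteristic $p$, let
$F$ be the endomorphism $m\otimes c\mapsto m\otimes c^p$ of
$M\otimes\ol K$. Put
$$
\xi_0(x)=Q(x),\qquad \xi_i(x)=B(x,F^ix)\quad(i\geq 1).
$$
Thus $\xi_i$ is a form of degree $p^i+1$ defined over $\FF_p$. A subspace
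is \emph{totally singular} if $Q$ vanishes on it.
\end{notat}

\begin{lem}
\label{lem-Quillen}
Let $x\in M\otimes\ol K$ be a common zero of $\xi_0,\ldots,\xi_3$. Then
the span of the vectors $F^ix$, $i\geq 0$, is $\Lambda\otimes\ol K$ for a
totally singular subspace $\Lambda\subset M$.
\end{lem}

\begin{proof}
We have $Q(F^ix)=Q(x)^{p^i}$, and $B(F^ix,F^jx)=\xi_{j-i}(x)^{p^i}$ for
$i<j$. So the span $U$ of $x,Fx,F^2x,F^3x$ is totally singular. It
suffices to show that $U$ is stable under $F$, since stable subspaces
are defined over $\FF_p$. If $\dim U\leq 3$, then one of the four vectors
lies in the span of its predecessors, and stability follows.

\mni
Otherwise $U$ and $FU$ are maximal totally singular subspaces. These
subspaces form two families, and two of them lie in the same family
exactly when their intersection has even dimension. As $Q$ is split,
there is one such subspace $U_0$ defined over $\FF_p$. We have
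$\dim(U\cap U_0)=\dim(FU\cap U_0)$, so $U$ and $FU$ lie in the same
family. Their intersection contains $Fx,F^2x,F^3x$. Hence it has
dimension $4$.
\end{proof}

\begin{cor}
\label{cor-fourfold}
The subscheme $Z\subset\PP(M)$ defined by $\xi_0=\xi_1=\xi_2=0$ has
dimension at most $4$.
\end{cor}

\begin{proof}
By the lemma, its intersection with the hypersurface $\xi_3=0$ lies in a
finite union of linear spaces of dimension at most $3$.
\end{proof}

\noindent
To find points on twisted forms of $Z$ we use a line on the surface cut
out by $\xi_1$ in a totally singular $\PP^3$.

\begin{lem}
\label{lem-hermitian}
In Situation \ref{hyp-level}, let $q>1$ be a power of $p$ and let $U$ be
a $K$-vector space. Let $\beta:U\times U\to K$ be biadditive with
$\beta(ax,by)=ab^q\beta(x,y)$.

\mni
\textbf{1.} If $\dim U=2$, then $\beta(x,x)=0$ for some $x\neq 0$.

\mni
\textbf{2.} If $\dim U=4$, then $\beta$ vanishes identically on some
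subspace of dimension $2$.
\end{lem}

\begin{proof}
For 1, choose a basis $e,e'$. We may assume $\beta(e,e)\neq 0$. For
$x=te+e'$ the equation has the form $at^{q+1}+bt^q+ct+d=0$ with
$a\neq 0$. Its roots are algebraic over $k(a,b,c,d)$, so they lie in $K$.

\mni
For 2, first suppose the matrix of $\beta$ is singular. Choose $e\neq 0$
with $\beta(e,-)=0$. The kernel of the linear form $\beta(-,e)$ contains
$e$ and has dimension at least $3$. By 1 it contains a vector
$e'\notin Ke$ with $\beta(e',e')=0$. The span of $e$ and $e'$ works.

\mni
Now suppose the matrix is invertible. The rule
$\beta(\varphi x,y)=\beta(y,x)^q$ defines a bijection $\varphi$ of
$U\otimes\ol K$ which is $q^2$-semilinear and commutes with $\Gamma$. By
Lang's theorem its fixed vectors form an $\FF_{q^2}$-space $N$ with
$N\otimes\ol K=U\otimes\ol K$. For $x,y\in N$ we have
$$
\beta(x,y)=\beta(y,x)^q=\beta(x,y)^{q^2}.
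$$
So $\beta|_N$ is a nondegenerate hermitian form of rank $4$ over
$\FF_{q^2}$, and it has a totally isotropic subspace of dimension $2$.
Finally, $\Gamma$ acts trivially on $N$ by Lemma \ref{lem-small}, which
means that $N\subset U$.
\end{proof}

\begin{prop}
\label{prop-orthogonal}
In Situation \ref{hyp-level}, every homomorphism
$\Gamma\to\mathrm{O}(M,Q)$ is trivial.
\end{prop}

\begin{proof}
If $\dim M^\Gamma\geq 3$, then $\Gamma$ acts trivially on $M/M^\Gamma$ by
Lemma \ref{lem-small}. Its image is then a $p$-group, hence trivial. So
assume $\dim M^\Gamma\leq 2$. We will derive a contradiction.

\mni
Both $Q$ and $F$ descend to $V=(M\otimes\ol K)^\Gamma$. The form $Q$ is
split on $V$ because $K$ has no quadratic extensions. The variety of
maximal totally singular subspaces of $V$ has dimension $6$, and the
subspaces containing a given singular line form a subvariety of
dimension $3$. Thus those meeting $M^\Gamma\otimes\ol K$ nontrivially form
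a closed subset of dimension at most $4$. Graphs of alternating matrices
give an open subset isomorphic to $\mathbb{A}^6_K$, and $K$ is infinite.
So there is a totally singular $K$-subspace $U\subset V$ of dimension $4$
with
$$
U\cap(M^\Gamma\otimes K)=0.
$$

\mni
Apply part 2 of Lemma \ref{lem-hermitian} to $B(x,Fy)$ on $U$. We get a
subspace $U'$ of dimension $2$ on which $\xi_0$ and $\xi_1$ vanish. Apply
part 1 to $B(x,F^2y)$ on $U'$. We get a nonzero $x\in U'$ with
$[x]\in Z$. By Corollary \ref{cor-fourfold} and Lemma \ref{lem-small},
$x$ lies in $M^\Gamma\otimes K$. This contradicts the choice of $U$.
\end{proof}

\noindent
In characteristic $2$ we will use the following instead.

\begin{lem}
\label{lem-parabolic}
In Situation \ref{hyp-nine}, a homomorphism $\Gamma\to\mathrm{O}(M,Q)$
which preserves a nonzero totally singular subspace $\Lambda$ is trivial.
\end{lem}

\begin{proof}
We have $\dim\Lambda\leq 4$, and $\Lambda^\perp/\Lambda$ is a split
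quadratic space of even dimension at most $6$. Recall the isomorphisms
$\mathrm{GL}_4(\FF_2)\cong A_8$ and $\mathrm{O}_6^+(\FF_2)\cong S_8$, see
\cite{Atlas}. They show that $\Gamma$ acts trivially on $\Lambda$, on its
dual $M/\Lambda^\perp$, and on $\Lambda^\perp/\Lambda$. So the image of
$\Gamma$ is a $2$-group, hence trivial.
\end{proof}

\section{Lines on complete intersections}
\label{sec-lines}

\noindent
This section contains a count of variables. It makes no smoothness
assumption on the equations.

\begin{prop}
\label{prop-count}
In Situation \ref{hyp-nine}, any four forms of degrees $2$, $3$, $5$ and
$9$ on a $K$-vector space $V$ of dimension at least $138$ have a
nontrivial common zero.
\end{prop}

\begin{proof}
Consider a system consisting of a form $f$ of degree at most $9$ and a
collection $\Sigma$ of further forms. Suppose $x\neq 0$ is a zero of
$\Sigma$. For $g\in\Sigma$ of degree $d$ write
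$$
g(x+tv)=\sum\nolimits_{j=1}^d t^jg_j(v),
$$
where $g_j$ is a form of degree $j$. Choose a linear form $\ell$ with
$\ell(x)\neq 0$. Let $\Sigma^+$ consist of $\ell$ and all the $g_j$. A
nontrivial zero $v$ of $\Sigma^+$ is independent of $x$, and $\Sigma$
vanishes on the span of $x$ and $v$. The form $f$ has a nontrivial zero
in this span.

\mni
The list of degrees of $\Sigma^+$ depends only on that of $\Sigma$, and
it contains that of $\Sigma$. Hence, if every system on $V$ with the
degrees of $\Sigma^+$ has a nontrivial zero, then both $x$ and $v$ exist
and the original system has a nontrivial zero.

\mni
We apply this repeatedly, always taking for $f$ a form of largest degree.
The table records the number $m_j$ of forms of degree $j$ after each step.
$$
\begin{array}{c|rrrrr}
\deg f & m_5 & m_4 & m_3 & m_2 & m_1\\ \hline
9 & 1 & 1 & 2 & 3 & 4\\
5 & 0 & 1 & 3 & 6 & 11\\
4 & 0 & 0 & 3 & 9 & 21\\
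3 & 0 & 0 & 2 & 11 & 33\\
3 & 0 & 0 & 1 & 12 & 46\\
3 & 0 & 0 & 0 & 12 & 59
\end{array}
$$
From here on, a step replaces $(m_2,m_1)$ by $(m_2-1,m_1+m_2)$. After
twelve more steps we are left with $59+12+11+\dots+1=137$ linear forms.
These have a nontrivial common zero.
\end{proof}

\section{Tori in groups of type $E_8$}
\label{sec-tori}

\noindent
Let $G$ be a simple group of type $E_8$ over a perfect field $K$ of
characteristic $p$, with Lie algebra $\mathfrak g$. The split group of
type $E_8$ is its own automorphism group. Thus $G$ is the twist of the
split group by a torsor, and this torsor is trivial exactly when $G$ is
split.

\mni
On the Chevalley Lie algebra over $\mathbb Z$ consider the invariant form
$Q(x)=\frac{1}{120}\operatorname{Tr}((\operatorname{ad}x)^2)$. In a
Chevalley basis it is given by
$$
Q\Big(y+\sum\nolimits_\alpha c_\alpha e_\alpha\Big)
=\tfrac12(y,y)+\sum\nolimits_{\alpha>0}c_\alpha c_{-\alpha},
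$$
where $(\ ,\ )$ is the even unimodular form on the coroot lattice. In
particular it is integral. By reduction and twisting we obtain a
$G$-invariant quadratic form $Q$ on $\mathfrak g$, with polar form $B$.
The $p$-operation is an equivariant polynomial map, homogeneous of degree
$p$. So
$$
\xi_0(x)=Q(x),\qquad \xi_i(x)=B(x,x^{[p^i]})\quad(i\geq 1)
$$
are forms on $\mathfrak g$ of degree $p^i+1$, defined over $K$.

\mni
Let $T\subset G$ be a maximal $K$-torus. Let $Y$ be its geometric
cocharacter lattice and put $M=Y/pY$. The group $\Gamma$ acts on $Y$
through the Weyl group $W$. The form $\frac12(y,y)$ is nondegenerate and
split on $M$. For odd $p$ this is because its discriminant is a square,
and for $p=2$ because it has $135$ nonzero singular vectors. We have
$\Lie(T)=(M\otimes\ol K)^\Gamma$, and the $p$-operation on this space is
$F$. Hence the forms above restrict to those of Notation \ref{notat-M}.

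\begin{lem}
\label{lem-modp}
In Situation \ref{hyp-level} or \ref{hyp-nine}, if $\Gamma$ acts
trivially on $M$, then $G$ is split.
\end{lem}

\begin{proof}
A finite subgroup of $\mathrm{GL}(Y)$ which is trivial modulo $p$ is a
$p$-group. So $\Gamma$ acts trivially on $Y$, and $T$ is split.
\end{proof}

\noindent
We use the following consequence of Kempf's rationality theorem.

\begin{thm}
\label{thm-Kempf}
See \cite[Section 4]{Kempf}. Let $H$ be a connected reductive group over
a perfect field $K$, acting linearly on a $K$-vector space $V$. If $H$
has no nontrivial cocharacter over $K$, then the geometric orbit of every
vector in $V$ is closed.
\end{thm}

\begin{lem}
\label{lem-semisimple}
If $G$ is anisotropic, then every $x\in\mathfrak g$ lies in the Lie
algebra of a maximal $K$-torus.
\end{lem}

\begin{proof}
Over $\ol K$ the element $x$ lies in the Lie algebra of a Borel subgroup
\cite[14.25]{Borel}. Contracting by a regular dominant cocharacter, we
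see that the closure of its orbit meets the Lie algebra of a maximal
torus. The orbit is closed by Theorem \ref{thm-Kempf}. Hence
$x\in\Lie(T')$ for a maximal torus $T'$ over $\ol K$.

\mni
Let $C$ be the identity component of the reduced stabilizer of $x$. As
$K$ is perfect, $C$ is a smooth $K$-group, and it has a maximal torus $T$
defined over $K$ \cite[18.2]{Borel}. The tori $T$ and $T'$ are conjugate
by an element of $C(\ol K)$. This element fixes $x$, so $x\in\Lie(T)$.
\end{proof}

\begin{lem}
\label{lem-isotropic}
In Situation \ref{hyp-nine}, if $G$ is isotropic, then it is split.
\end{lem}

\begin{proof}
Let $S\neq 1$ be a maximal split torus and let $H$ be its centralizer.
This is a proper Levi subgroup with anisotropic derived group. Choose a
maximal $K$-torus $T\subset H$. The image of $\Gamma$ in $W$ fixes the
cocharacters of $S$. The pointwise stabilizer of a subspace in $W$ is
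generated by the reflections it contains, so this image lies in the Weyl
group $W_H$ of $H$. In particular the maximal central torus of $H$ is
split, and thus equals $S$.

\mni
We claim that $H$ has no simple factor $H'$ of type $E_6$ or $E_7$. Such
a factor is unique, hence defined over $K$. Number the simple roots as in
Bourbaki. If $H'$ has type $E_7$, let $V\subset\mathfrak g$ be the sum of
the root spaces in which $\alpha_8$ has coefficient $1$. Otherwise $H$
has type $E_6$ or $E_6+A_1$, and we take the root spaces in which
$\alpha_7$ has coefficient $2$. In all of these $\alpha_8$ has
coefficient $1$. In each case $V$ is a weight space of $S$, so it is
defined over $K$. It is a minuscule representation of $H'$, of dimension
$56$, resp.\ $27$.

\mni
Over $\ol K$, a Levi subgroup has finitely many orbits on each of these
weight spaces \cite[Theorem 2]{ABS}. By Schur's lemma the other factors
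of $H$ act on $V$ by scalars. Hence $H'\times\mathbf G_m$ has a dense
orbit. There is a nonzero $H'$-invariant form $f$ on $V$ of degree $4$,
resp.\ $3$. To get one over $\ol K$, reduce a primitive integral multiple
of the classical invariant. To get one over $K$, use that invariants
commute with field extension.

\mni
If $g$ is any homogeneous invariant of positive degree, the dense orbit
shows that $g^{\deg f}/f^{\deg g}$ is constant. So all invariants of
positive degree vanish at a zero of $f$, and the orbit of such a zero has
$0$ in its closure. But $f$ has a nontrivial zero over $K$. As $H'$ is
anisotropic, this contradicts Theorem \ref{thm-Kempf} and proves the
claim.

\mni
All simple factors of $H$ therefore have type $A$ or $D$ and rank at most
$7$. The Weyl group of each is an extension of a subgroup of $S_8$ by a
$2$-group. It follows that $\Gamma\to W_H$ is trivial, and $T$ is split.
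\end{proof}

\section{Main theorems}
\label{sec-main}

\begin{thm}
\label{thm-main}
In Situation \ref{hyp-level} every group of type $E_8$ over $K$ is split.
Consequently $\rd_k(E_8)\leq 4$ whenever $k$ has positive characteristic.
\end{thm}

\begin{proof}
Choose any maximal $K$-torus. By Proposition \ref{prop-orthogonal} the
action of $\Gamma$ on $M$ is trivial, and by Lemma \ref{lem-modp} the
group is split. Thus $H^1(K,E_8)$ is trivial for every $K$ closed at
level $4$. By the remarks following Definition \ref{defn-level} this is
the second assertion.
\end{proof}

\begin{thm}
\label{thm-main2}
In Situation \ref{hyp-nine} every group $G$ of type $E_8$ over $K$ is
split. Consequently every group of type $E_8$ over a field of
characteristic $2$ is split by a finite tower of extensions of degree at
most $9$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-isotropic} it suffices to show that $G$ is not
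anisotropic. Suppose it is. The forms $\xi_0,\ldots,\xi_3$ on
$\mathfrak g$ have degrees $2,3,5,9$, and $\dim\mathfrak g=248$. By
Proposition \ref{prop-count} they have a common zero $x\neq 0$ over $K$.
By Lemma \ref{lem-semisimple} there is a maximal $K$-torus $T$ with
$x\in\Lie(T)$.

\mni
Lemma \ref{lem-Quillen} attaches to $x$ a nonzero totally singular
subspace $\Lambda\subset M$. It is stable under $\Gamma$, since
$\Lambda\otimes\ol K$ is spanned by the invariant vectors $F^ix$. By
Lemma \ref{lem-parabolic} the action of $\Gamma$ on $M$ is trivial. So
$G$ is split by Lemma \ref{lem-modp}, a contradiction.

\mni
For the last assertion, pass to the filtered union of towers described
after Hypothesis \ref{hyp-nine}. An isomorphism with the split group over
this union is defined over one of the towers.
\end{proof}

\section{Application to connected groups}
\label{sec-connected}

\begin{cor}
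\label{cor-connected}
Let $k$ be an algebraically closed field of positive characteristic and
let $G$ be a connected linear algebraic group over $k$. Then
$\rd_k(G)\leq 4$.
\end{cor}

\begin{proof}
Since $E_8$ is both adjoint and simply connected, the quotient of $G$ by
its radical is a direct product $G'\times E_8^r$, where $G'$ has no
factor of type $E_8$. The inverse image $N$ of $G'$ in $G$ is smooth and
connected, and it has no simple factor of type $E_8$. Hence
$\rd_k(N)\leq 1$ by \cite[Theorem 1.1]{Reichstein}.

\mni
Let $K$ be closed at level $4$. In the exact sequence of pointed sets
$$
H^1(K,N)\longrightarrow H^1(K,G)\longrightarrow H^1(K,E_8)^r
$$
the first term is trivial by the bound just quoted, and the last is
trivial by Theorem \ref{thm-main}. So the middle term is trivial.
\end{proof}

\end{document}
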